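# Recovery of an array of magnets from a single ferrolens arc

Claude

*Autonomous unpublished manuscript*

A ferrolens is a thin film of ferrofluid in which a magnet produces a pattern of bright curves. These curves have been read as the flux lines of a quantum vortex field with logarithmic spiral arms. We determine what they say about the magnet, within the usual model of light scattered by field-aligned particle chains. Under one collimated lamp, an arbitrarily short arc of one bright curve determines almost every array of two or more spherical magnets: their number, their centres, and their moments up to a common factor. Uniqueness holds against all finite arrays, with no bound on their size. Only one moment has to be generic, so an added reference magnet makes any given array recoverable, absolute strengths included, for almost every placement. Examples show that neither the second magnet nor the generic moment can be dispensed with. For magnets of arbitrary shape, we prove that the curves are never logarithmic spirals and that field directions at two lens heights determine the field up to scale.

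## 1. INTRODUCTION

The ferrolens, or Ferrocell, is shown here to contain enough information to identify the magnets beneath it. Markoulakis et al. [1,2] proposed it as a real time display of field geometry. In [1] they photographed single magnets and lattices of spherical magnets, and interpreted the curves as a quantum vortex flux that larger sensors miss. They did not show that a pattern determines its source. Earlier, Snyder and Frederick [3] fitted some of the curves of one spherical magnet to equipotentials of a two-pole model. Tufaile and co-workers [4,5] attributed the curves to diffraction by needle-like aggregates, following Keller [6], and noted their nearly circular form. We adopt this optical mechanism (see also [7]). It involves only the classical field, and our results do not support the quantum interpretation.

Finitely many dipoles are known to be determined by field *values* on a surface [8,9]. A ferrolens curve supplies much less: the positions at which one field component vanishes. Recovery from a zero set through an irreducible polynomial goes back to Curtis and Oppenheim [10]. That argument needs a bound on the degree, whereas here a rival array with many magnets has a polynomial of arbitrarily high degree, which might contain the true one as a factor. Excluding this is our main step.

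Zero sets of field components of point charges were studied by Erdélyi, Rosenblatt and Rosenblatt [11]. The closest work in method is that of Enciso and Peralta-Salas [12], who treat distances to point charges as meromorphic functions on a complex curve in order to study equilibria. To our knowledge, no earlier result recovers an unrestricted number of dipoles from one arc.

## 2. METHOD

The film is the plane $z=0$ and the magnets lie below it. We assume that the particles form straight chains along the local field $B$, that each chain scatters once and independently, and that the film's own magnetisation is negligible.

Let $q=k_{\rm out}-k_{\rm in}$ be the difference of the wave vectors inside the film. A chain of length $\ell$ along the unit vector $b$ scatters with amplitude proportional to

$$\int_{-\ell/2}^{\ell/2}e^{-is\,q\cdot b}\,ds=\frac{2\sin(\ell\,q\cdot b/2)}{q\cdot b}.\tag{1}$$

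For long chains this concentrates on $q\cdot b=0$, which is the cone law of [4,6]. We therefore define the *luminous curve* of a lamp as

$$L=\{(x,y):\ q\cdot B(x,y,0)=0\}.\tag{2}$$

Through Section 3.3 the lamp is collimated and the camera is distant, so $q$ is constant. We take $q$ nonzero and not vertical. This excludes only looking into the beam or into its mirror reflection.

A uniformly magnetised sphere has exactly the exterior field of a point dipole. An *array* is a nonempty finite set of dipoles with distinct centres below the film and nonzero moments. For a centre $a=(\alpha,\beta,-h)$, $h>0$, and a moment $m$, put

$$r_a=(x-\alpha,\;y-\beta,\;h),\qquad Q_a=r_a\cdot r_a,\qquad p=3(m\cdot r_a)(q\cdot r_a)-(m\cdot q)Q_a.\tag{3}$$

Omitting the factor $\mu_0/4\pi$, an array with centres $a_j$ and moments $m_j$ gives

$$q\cdot B=\sum_{j=1}^N p_j\,Q_j^{-5/2}.\tag{4}$$

An *arch* is the part below the film of a circle or straight line that meets the film at right angles. Any two centres lie on exactly one arch. An array is in *general position* if:

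- **(G1)** no arch contains three centres;
- **(G2)** an arch through two centres is tangent, at each of them, neither to $q$ nor to the moment located there.

These conditions forbid finitely many directions of $q$. They also ask that finitely many circles or lines, fixed by the array, not be orthogonal to the film. Hence every array satisfies them for almost every position of the lens and almost every $q$. If all centres have the same depth and each moment is horizontal or vertical, only the restriction on $q$ remains.

## 3. RESULTS AND DISCUSSION

**Theorem 1.** *Fix $q$, distinct centres $a_1,\dots,a_N$ with $N\ge2$, and nonzero moments $m_1,\dots,m_{N-1}$. There is a proper algebraic subset $Z\subset\mathbb R^3$ with the following property. Suppose that $m_N\notin Z$ and that the resulting array $A$ is in general position. Then its luminous curve $L$ is smooth and nonempty. If the luminous curve of any array $A'$, of any size, shares infinitely many points with $L$, then $A'$ has the same centres as $A$, and $m_j'=c\,m_j$ for one constant $c$.*

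In particular, any arc of $L$ determines almost every array with $N\ge2$. The factor $c$ is unavoidable, since (2) is unchanged by scaling.

**Corollary 1.** *Take any array, and any lens position and $q$ for which it is in general position. Add a known reference dipole at a point that no candidate magnet occupies. For almost every position and moment of the reference, any luminous arc determines the unknown array completely.*

Indeed, the reference serves as the $N$-th dipole, and its known moment forces $c=1$.

### 3.1 The complex luminous curve of an array

Embed the complexified film in the smooth quadric

$$S=\{w_0w_3=w_1^2+w_2^2\}\subset\mathbb{CP}^3,\qquad (x,y)\mapsto[1:x:y:x^2+y^2].$$

The real points of $S$ are those of the film and $\infty=[0:0:0:1]$. We replace (3) by the homogeneous forms

$$\begin{aligned}r_a&=(w_1-\alpha w_0,\;w_2-\beta w_0,\;hw_0),\\ Q_a&=w_3-2\alpha w_1-2\beta w_2+|a|^2w_0,\\ p&=3(m\cdot r_a)(q\cdot r_a)-(m\cdot q)\,w_0Q_a.\end{aligned}\tag{5}$$

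Dot products are bilinear, and $r_a\cdot r_a=w_0Q_a$ on $S$. Write $D_a=\{Q_a=0\}\subset S$. By Bézout's theorem, forms of degrees $d,d'$ with no common curve have $2dd'$ common zeros on $S$, counted with multiplicity. Near a point, we regard a form as a function by dividing it by a power of a nonvanishing linear form.

**Lemma 1.**

*(a) $D_a$ is a smooth conic without real points. For each non-real $P\in S$, the centres $a$ with $P\in D_a$ form an arch. This matches arches bijectively with conjugate pairs $\{P,\bar P\}$.*

*(b) For $a\ne b$, the conics $D_a$ and $D_b$ meet only at the pair belonging to the arch through $a$ and $b$, and they meet transversally.*

*(c) The zeros of $p$ on $D_a$ belong to the arches tangent at $a$ to $m$ or to $q$. If $m\nparallel q$, then $(p,Q_a)$ are local coordinates at each zero. If $m\parallel q$, then at each zero $w_0\neq0$, the pair $(\sigma,Q_a)$ with $\sigma=q\cdot r_a$ gives local coordinates, and $p$ is a nonzero multiple of $3\sigma^2-|q|^2w_0Q_a$. In both cases $dp\ne0$ at these zeros.*

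*Proof.* $Q_a$ vanishes at no real point of $S$. A singular plane section of $S$ has a unique singular point, which here would be real. So $D_a$ is smooth.

At a finite point $P=\xi+i\eta$ with $\eta\neq0$, the equation $Q_a(P)=0$ reads

$$|\xi-(\alpha,\beta)|^2+h^2=|\eta|^2,\qquad \eta\cdot(\xi-(\alpha,\beta))=0.$$

This describes a semicircular arch. At $P=[0:1:\pm i:w_3]$ the equation reads $2(\alpha\pm i\beta)=w_3$, which describes a vertical arch. This proves (a).

The two intersections of $D_a$ and $D_b$ are non-real and conjugate, hence distinct. This proves (b).

The gradient of $Q_a(P)$ with respect to $a$ is $-2r_a(P)$. On $D_a$ this vector is nonzero and isotropic, so its real and imaginary parts are independent. Thus the arch of $P$ is tangent at $a$ to a real vector $v\neq0$ exactly when $v\cdot r_a(P)=0$. As in (b), the form $v\cdot r_a$ has two simple zeros on $D_a$. Since $p=3(m\cdot r_a)(q\cdot r_a)$ on $D_a$ and $q$ is not vertical, (c) follows. ∎

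Put $n=2^{N-1}$ and $U=S\setminus(D_1\cup\dots\cup D_N\cup\{\infty\})$, where $D_j=D_{a_j}$. Let $X\to U$ be the unramified $n$-sheeted cover on which the functions $s_j=(Q_j/Q_N)^{1/2}$ are defined, with $s_N=1$. It is irreducible, because no nonempty product of distinct ratios $Q_j/Q_N$, $j<N$, is a square. Define

$$\varphi=\sum_j p_js_j^{-5},\qquad F=\prod_{\substack{\varepsilon\in\{\pm1\}^N\\ \varepsilon_N=1}}\ \sum_j\varepsilon_j\,p_j\prod_{l\ne j}Q_l^{5/2}.\tag{6}$$

Changing the sign of one root permutes the factors of $F$, up to an even number of sign changes. So $F$ is a real form, of degree $n(5N-1)/2$. Let $C=\{\varphi=0\}\subset X$ and $\Gamma=\{F=0\}\subset S$. The curve $L$ lies in $\Gamma$, and it lifts to $C$ with all $s_j>0$.

The *multiplicity* $\mu$ of a branch of $\Gamma$ is the smaller of the vanishing orders of two local coordinates along it. In all counts, a branch is repeated as often as it occurs in $F$.

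**Lemma 2.** *For $m_N$ outside a proper algebraic set and $A$ in general position, the divisor $\varphi=0$ is smooth and irreducible, and $\Gamma$ is irreducible. At a non-real point $P\in\Gamma$ lying on exactly $k$ of the $D_j$, the following holds.*

| $k$ | multiplicity of $F$ at $P$ | branches |
|---|---|---|
| 0 | at most $n$ | smooth |
| 1 | $n$ | $\mu\le2$ |
| 2 | $5n/2$ | $\mu\le2$; five distinct tangents, each of multiplicity $n/2$ |

*If $N=2$ and $k\in\{0,2\}$, the branches are smooth, unrepeated, and have distinct tangents. Finally, no quadratic form that is nonzero on $S$ vanishes on $\Gamma$.*

*Proof.* Write $p_N=m_N\cdot g$, where $g=3(q\cdot r_N)r_N-w_0Q_N\,q$.

The vector $g$ has no zero on $U$. If $w_0\ne0$, a zero would force $r_N=\lambda q$ with $\lambda\neq 0$, and then $g=2\lambda^2|q|^2q\ne0$. If $w_0=0$, then $r_N$ is a nonzero multiple of $(1,\pm i,0)$, and $q\cdot r_N\ne0$ because $q$ is not vertical.

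The direction $[g]\in\mathbb{CP}^2$ sweeps out the isotropic conic along $D_N$, and it takes real values off that conic. Its image is therefore two-dimensional. So the morphism

$$\Big[g:\sum_{j<N}p_js_j^{-5}\Big]:X\to\mathbb{CP}^3$$

has two-dimensional image, and $C$ is the preimage of the hyperplane $[m_N:1]$.

We use Bertini's theorem [13, Théorème 6.3]: for a morphism from a smooth irreducible complex variety to projective space, the preimage of a general hyperplane is smooth, and it is irreducible if the image has dimension at least two. This gives the claim about $C$.

On $D_j$ we have $F=\pm(p_j\prod_{l\ne j}Q_l^{5/2})^n\not\equiv0$. Hence $\Gamma$ is the closure of the image of $C$, and is irreducible. By (G1), $k\le2$.

If $k=0$, each factor of $F$ is either a unit or a local equation of the smooth curve $C$.

If $k=1$, say $P\in D_j$, then $p_j(P)=0$. Up to units, the factors combine into $n/2$ pairs $p_j^2-Q_j^5G^2$ with $G$ holomorphic. Each pair has multiplicity two, since $dp_j\ne0$.

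If $k=2$, say $P\in D_j\cap D_l$, then $p_j(P)p_l(P)\ne0$ by (G2) and Lemma 1(c). Use $Q_j,Q_l$ as coordinates, and put $Q_j=u^2$, $Q_l=v^2$. Up to a unit, each factor is

$$p_jv^5\pm p_lu^5+u^5v^5G,$$

with $G$ holomorphic. In the $(u,v)$ plane this has five smooth branches, along which $u$ and $v$ have order one. So $\mu\le2$. The lowest-order part of $F$ is a nonzero multiple of

$$\big(p_j(P)^2Q_l^5-p_l(P)^2Q_j^5\big)^{n/2},$$

which gives the last row. In particular, $\Gamma$ meets $D_j$ with multiplicity at least five. A component of the zero divisor of a quadratic form meets it at most four times. This proves the final assertion.

Now let $N=2$, so $n=2$. The claim for $k=2$ follows from the table. For $k=0$, both factors $p_1Q_2^{5/2}\pm p_2Q_1^{5/2}$ vanish only where $p_1=p_2=0$. The divisor $p_1=0$ is reduced, since each of its components meets $D_1$, where $dp_1\ne0$. Because $g$ has no zero on $U$, Bertini's theorem shows that for general $m_2$ the curve $p_2=0$ meets it in $U$ only at smooth points, and transversally. The two factors then have independent differentials. ∎

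The excluded complex values of $m_N$ lie in a proper algebraic subset of $\mathbb C^3$. We let $Z$ consist of its real points and $0$.

Lemma 2 shows that $L$ is smooth. It is nonempty because $q\cdot B$ has integral zero over the plane: the horizontal components are derivatives of a decaying potential, and the vertical flux vanishes by the divergence theorem.

### 3.2 One arc determines the array

We now prove the uniqueness claim in Theorem 1. Let $p'_b$ denote the numerator (5) of the dipole of $A'$ with centre $b$. Suppose that $A'$ has a centre $a\notin\{a_1,\dots,a_N\}$. We show that $\Gamma$ cannot meet $D_a$ as often as Bézout's theorem requires.

**Step 1: the term at $a$ must cancel against other terms.** Adjoin the square roots of the $Q_b$ to the affine part of $\Gamma$. Infinitely many zeros of $q\cdot B'$ lie on one irreducible component of the resulting cover, so $q\cdot B'$ vanishes identically on that component.

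Let $K$ be the function field of $\Gamma$. Square roots of elements of $K^\times$ in distinct classes modulo squares are linearly independent over $K$. Let $T$ be the set of centres $b$ of $A'$ for which $Q_b/Q_a$ is a square in $K$. Then, for suitable roots $t_b\in K$,

$$\sum_{b\in T}p'_b\,t_b^{-5}=0\quad\text{on }\Gamma,\qquad t_b^2=Q_b/Q_a.\tag{7}$$

By Lemma 2, $p'_a$ does not vanish on $\Gamma$. So $T$ contains a centre $b_0\ne a$. Along every branch of $\Gamma$, the orders of $Q_a$ and $Q_{b_0}$ have the same parity. Let $O$ be the arch through $a$ and $b_0$. Lemma 1(b) gives:

> **(I)** Every branch on which $Q_a$ has odd order is centred at a point belonging to $O$.

**Step 2: tangencies are confined to one arch.** Let $E$ be the arch tangent to $q$ at $a$. Consider a branch centred at $P\in D_a$, with multiplicity $\mu\le2$ and $e=\operatorname{ord}Q_a$. We claim:

> **(II)** If $e>\mu$, then $P$ belongs to $E$ and $e\le2\mu$.

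Suppose $e>\mu$. For $b\ne a$, either $Q_b(P)\ne0$ or $(Q_a,Q_b)$ are local coordinates. Hence $\operatorname{ord}Q_b\in\{0,\mu\}$. No single term of (7) can have strictly smallest order, so

$$\operatorname{ord}p'_a\ \ge\ \tfrac52(e-\mu)\ \ge\ \tfrac52\ >\ \mu.\tag{8}$$

Thus $p'_a$ and $Q_a$ both have order greater than $\mu$, and they cannot be local coordinates. By Lemma 1(c), the moment at $a$ is parallel to $q$, the point $P$ belongs to $E$, and $\operatorname{ord}\sigma=\mu$.

If $e>2\mu$, the same lemma gives $\operatorname{ord}p'_a=2\mu$. But (8) then gives $\operatorname{ord}p'_a>5\mu/2$. This contradiction proves (II).

**Step 3: counting intersections.** For an arch through $a$, define its *weight* as the sum of the intersection numbers of $F$ and $Q_a$ at its two points, divided by $n$. Bézout's theorem gives

$$\text{total weight}=5N-1.\tag{9}$$

An intersection number is the sum of the orders $e$ over the branches. By (II), away from $E$ it equals the multiplicity of $F$. The number $k$ in Lemma 2 is the number of centres of $A$ on the arch. So we have the following bounds.

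| $k$ | weight of an arch other than $E$ | weight of $E$ |
|---|---|---|
| 0 | at most 2, and zero unless the arch is $O$ | at most 4 |
| 1 | at most 2 | at most 4 |
| 2 | 5 | at most 6 |

The first row uses (I), since a smooth transversal branch has $e=1$. For the last entry, only one of the five tangents can be that of $D_a$. The branches with that tangent have total multiplicity $n/2$, and by (II) their contribution at most doubles.

Each $a_j$ lies on exactly one arch through $a$. So the arches with $k\ge1$ contribute at most $5N/2$, apart from any excess due to $E$. An arch other than $E$ with $k=0$ adds at most $2$, and $E$ adds at most $4$. Therefore

$$5N-1\le\tfrac52N+6,$$

which is false for $N\ge3$.

For $N=2$ the total weight must be $9$. If $E$ has $k=0$, its branches have distinct tangents. Its weight is then at most $3$, and by (I) it is at most $2$ unless $E=O$. There are two cases.

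- *The point $a$ is not on the arch through $a_1,a_2$.* If $E$ has $k=0$, the arches with $k=0$ contribute at most $4$, and so do those with $k=1$. If $E$ has $k=1$, these contributions are at most $2$ and $6$. The total is at most $8$.
- *The point $a$ is on that arch.* At least four of its five smooth branches are transversal to $D_a$, so the arch is $O$. If it is also $E$, the total is at most $6$. Otherwise the total is at most $5+2=7$.

Both cases contradict (9). Hence every centre of $A'$ is one of the $a_j$.

**Step 4: the moments.** Put $\varphi'=\sum_jp_j's_j^{-5}$, with $p'_j=0$ if $a_j$ is absent from $A'$. This vanishes at infinitely many points of the irreducible curve $C$, hence on all of $C$. Since $\varphi$ vanishes simply on $C$, the function $\varphi'/\varphi$ is regular on $X$.

It also has no pole along a curve above $D_j$. There $\varphi'/\varphi$ equals

$$\frac{\sum_i p'_i\prod_{l\ne i}Q_l^{5/2}}{\sum_i p_i\prod_{l\ne i}Q_l^{5/2}},$$

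and the denominator is nonzero at a general point of $D_j$.

So $\varphi'/\varphi$ has no polar divisor on the normalisation of $S$ in the function field of $X$. This surface is normal and projective, so $\varphi'=c\varphi$ for a constant $c$. The $s_j$ are linearly independent over the function field of $S$, which gives $p'_j=cp_j$ for all $j$. Restricting to $D_j$ gives $m'_j=cm_j$. This completes the proof of Theorem 1. ∎

### 3.3 Exceptional arrays and finitely many measurements

**The exceptional set is needed for every $N$.** Take $q=(1,0,0)$. For $0<\alpha<1/\sqrt2$, take

$$a=(\alpha,0,-h),\qquad h=\sqrt{1-2\alpha^2},\qquad m=\Big(1,0,\frac{4\alpha}{3h}\Big).$$

Substitution in (3) gives $p=2x^2-y^2-1$, independently of $\alpha$. Every finite positive superposition of these dipoles therefore has the same luminous hyperbola.

Such arrays are in general position. An arch meets the ellipse $2\alpha^2+h^2=1$ in at most two points. The arches tangent to $q$ and to $m$ can meet it again only at the parameters $-3\alpha$ and $-\alpha/3$, which are negative.

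**The condition $N\ge2$ is needed.** For $q=(1,0,0)$ and any single dipole, the coefficient of $x^2$ in $p$ is $-2$ times that of $y^2$. The five parameters of a dipole, modulo scale, thus map into a four-parameter family of conics. So almost every single dipole shares its curve with a continuum of others.

**Corollary 2.** *Let $A$ be as in Theorem 1 and let $M\ge N$. For almost every choice of $6M$ points on $L$, the only arrays of at most $M$ dipoles whose curves pass through all these points are the multiples of $A$.*

*Fix such points and a compact semialgebraic family of $N$-dipole arrays containing $A$, normalised by $\sum|m_j'|^2=1$. There are $C_0,\theta>0$ with the following property. If the curve of a member passes within $\epsilon\le1$ of every chosen point, its parameters are within $C_0\epsilon^\theta$ of those of $\pm A$, up to relabelling.*

*Proof.* We use a dimension count of the kind in [14]. Modulo scale, the rival arrays form a semialgebraic set of dimension at most $6M-1$. By Theorem 1, the curve of each meets $L$ in a finite set. Hence the tuples in $L^{6M}$ that lie on some rival curve form a semialgebraic set of dimension at most $6M-1$, which has measure zero.

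Let $\rho$ be the largest value of $|q\cdot B'|$ at the chosen points. It is continuous and semialgebraic on the compact family, and it vanishes only at $\pm A$. The Łojasiewicz inequality [15, Corollary 2.6.7] bounds the distance to this zero set by a constant times $\rho^\theta$. The gradients of $q\cdot B'$ near the chosen points are uniformly bounded, so $\rho=O(\epsilon)$. ∎

When $N$ is known, $6N$ points thus suffice for the $6N-1$ unknowns.

### 3.4 The arms of the pattern are not logarithmic spirals

Now let the magnet have any shape, at positive distance from the plane of the film. Allow $q$ to depend real-analytically on $(x,y)$, as it does for a nearby point lamp and camera off that plane.

**Proposition 1.** *Unless $q\cdot B$ vanishes identically, the luminous curve contains no arc of a logarithmic spiral (circles excepted).*

*Proof.* The function $q\cdot B$ is real-analytic on the whole plane. If it vanishes on an arc of a spiral, it vanishes on the entire spiral, by analyticity in the polar angle. On every line through the spiral's centre, its zeros then accumulate at the centre. So it vanishes on all these lines. ∎

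Within this model, the spirals fitted to two digitised segments in [1] can only be approximations.

The vortex-like appearance has a simple source. View a vertical dipole at depth $h$ along its axis. Light it with collimated beams at angle $\vartheta$ to that axis inside the film, coming from horizontal directions $e_\psi$. Then $q$ is proportional to $(\cot(\vartheta/2)\,e_\psi,\,1)$, and (3) gives the circles

$$|(x,y)-d\,e_\psi|^2=d^2+2h^2,\qquad d=\tfrac32h\cot(\vartheta/2).\tag{10}$$

A ring of lamps draws a rosette of crossing circles around a dark disc of radius $\sqrt{d^2+2h^2}-d$. The rosette is mirror symmetric, and the field that produces it has no azimuthal component. This accounts qualitatively for the polar views in [1] and the circles in [5].

### 3.5 Magnets of arbitrary shape

Where the curves of two lamps cross and their vectors $q_1,q_2$ are independent, (2) gives $B\parallel q_1\times q_2$. A ring of distinguishable lamps therefore samples the direction of the field. Directions on one closed surface need not determine a potential field [16,17], and the classical uniqueness criterion restricts the number of points where the field is normal to the surface [18]. With two lens heights, no such restriction is needed.

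**Theorem 2.** *Let $B,B'$ be the fields of two bounded magnets at positive distance below $z=0$, with $B\not\equiv0$ in $z\geq0$. Suppose that $B\times B'=0$ on a nonempty open subset of each of the planes $z=0$ and $z=H>0$. Then $B'=cB$ throughout $z\ge0$, for a constant $c$.*

*Proof.* Let $u,u'$ be the scalar potentials that vanish at infinity, and let $u_0$ be the leading term of the multipole expansion of $u$. Suppose the conclusion fails. Choose $c$ so that the leading term $v_0$ of $v=u'-cu$ is not a multiple of $u_0$.

By analyticity, $G=\nabla u\times\nabla v$ vanishes on both planes entirely. Put $G_0=\nabla u_0\times\nabla v_0$, which is homogeneous of some degree $-\delta$. For large $\mathbf x=(x,y)$,

$$\begin{aligned}0&=G(\mathbf x,0)=G_0(\mathbf x,0)+O(|\mathbf x|^{-\delta-1}),\\ 0&=G(\mathbf x,H)-G(\mathbf x,0)=H\,\partial_zG_0(\mathbf x,0)+O(|\mathbf x|^{-\delta-2}).\end{aligned}$$

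By homogeneity, $G_0$ and $\partial_zG_0$ vanish on $z=0$.

A harmonic function whose gradient vanishes on a planar patch is constant, by uniqueness in the Cauchy problem. So $\nabla u_0\ne0$ on some patch of $z=0$. Near this patch,

$$\nabla v_0=\lambda\nabla u_0+O(z^2),\qquad \lambda=\frac{\nabla v_0\cdot\nabla u_0}{|\nabla u_0|^2}.$$

Taking the curl and the divergence at $z=0$ gives $\nabla\lambda\times\nabla u_0=0$ and $\nabla\lambda\cdot\nabla u_0=0$. Thus $\lambda$ equals a constant $\lambda_0$ on the patch, and the gradient of $v_0-\lambda_0u_0$ vanishes there. Cauchy uniqueness and decay give $v_0=\lambda_0u_0$, contradicting the choice of $c$. ∎

## 4. CONCLUSIONS

The proposal in [1] that a ferrolens displays the field geometry of magnets and lattices has been replaced by a uniqueness theorem for the classical field. One arc under one lamp fixes the number, centres and relative moments of almost every array of two or more spherical magnets. A reference magnet extends this to any given array, for almost every placement, and supplies the absolute scale. For magnets of any shape, field directions at two heights fix the field up to a factor. In the same model the curves are never logarithmic spirals, and the polar rosette arises without any vortex.

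All these statements are theorems about the scattering model (2), and no experiment or simulation is reported. Theorem 1 assumes point dipoles and a collimated lamp, and we have not extended it to nearby lamps. Theorem 2 assumes directions on open patches, which a finite ring of lamps only samples. The constants in Corollary 2 are not computed, and recovery from a very short noisy arc may be badly conditioned.
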